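\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\uA}{\underline{A}}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uT}{\underline{T}}
\newcommand{\uL}{\underline{L}}
\newcommand{\tH}{\tilde H}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\bs}{\bigstar}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exam}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}
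\newcommand{\topic}[1]{\par\medskip\refstepcounter{thm}%
\noindent\textbf{\thethm. #1.}\ }

\title{Equivariant cohomology with Burnside ring coefficients\\
for all cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite cyclic group $G$, we compute the $RO(G)$-graded cohomology of
$G$-orbits with coefficients in the Burnside ring Mackey functor $\uA$. The
answer covers all gradings, and includes the restrictions, transfers and
products. It holds more generally for torsion-free Green functors with trivial
conjugations. For $\uA$, we decompose each cohomology group into cyclic groups
by a closed formula in the fixed point dimensions. When $|G|$ is square-free, we
also decide exactly when two orientable gradings with equal fixed point
dimensions give isomorphic Mackey functors. The formula for the groups is then
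extended to all finite groups with cyclic Sylow subgroups.
\end{abstract}

\section{Introduction}

Bredon cohomology with coefficients in a Mackey functor is graded over the real
representation ring $RO(G)$. Every Mackey functor is a module over the Burnside
ring Mackey functor $\uA$, so all these theories are modules over
$\uH^\bs_G(S^0;\uA)$. This graded Green functor is thus the ground ring of
ordinary equivariant cohomology.

For $G=C_p$ it was computed by Stong and Lewis \cite{Lew88}. Basu and Ghosh
treated $C_{pq}$ in \cite{BG19}, and $C_n$ for odd square-free $n$ in
\cite{BG20}. With constant coefficients $\uZ$, they obtain the Mackey functors
and the ring. With $\uA$ coefficients they obtain the groups, and they obtain the
Mackey functors in the \emph{mostly non-zero} gradings, which are those where
$|\alpha^{C_d}|$ and $|\alpha^{C_{dp}}|$ never vanish together for a prime $p$.

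The case of $\uZ$ coefficients was pursued in \cite{Zen,AMGR,BD,DH}, and has
recently been completed for all cyclic groups by Zhang \cite{Zha}. Less is known
for $\uA$. Sikora and Yan \cite{SY25} compute the positive cone (the homology of
actual representation spheres) for cyclic $p$-groups. Basu and Dey \cite{BD}
compute the positive cone when $n$ is a prime power or square-free. They also
compute the geometric fixed points, reduce the grading using invertible Mackey
functors, and finish the additive computation for $C_{pq}$. As far as we know,
the groups have not been computed in all gradings for any cyclic group whose
order is divisible by a square.

In this paper we carry out the computation for $G=C_n$, with no condition on $n$
or on the grading. We now describe the results.

\topic{The Green functor $\uH^\bs_{C_n}(S^0;\uA)$}
Let $\xi$ be a faithful complex character of $G$, and for even $n$ let $\sigma$
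be the sign representation. Thus $\xi^n=2$ and $\xi^{n/2}=2\sigma$ in $RO(G)$.
The index $r$ always ranges over $\{1,\dots,\lfloor n/2\rfloor\}\cup\{n\}$. We
call $\alpha=\sum_r n_r\xi^r$ an \emph{even} grading. Every element of $RO(G)$ is
uniquely of the form
\[
\beta=\alpha+\epsilon\sigma+\delta,\qquad \alpha\text{ even},\quad
\epsilon,\delta\in\{0,1\},
\]
with $\epsilon=0$ if $n$ is odd. For $d\mid n$, and for a prime $p$ with
$dp\mid n$, put
\[
e_d=\tfrac12|\alpha^{C_d}|=\sum_{d\mid r}n_r,\qquad
c_{d,p}(\alpha)=\prod_{d\mid r,\ dp\nmid r}(r/d)^{n_r}\in\Z_{(p)}^\times .
\]

Call a commutative Green functor $\uM$ \emph{admissible} if the groups
$M(d)=\uM(G/C_d)$ are torsion-free and all conjugation maps are identities.
Examples are $\uA$, $\uZ$, and the real and complex representation ring functors.
Fix a \emph{level} $l\mid n$. For $d\mid l$ put $m=l/d$, write $m_p$ for the
$p$-part of $m$, and define (with $p,q$ denoting primes)
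\[
B_d=M(d)\Big/\sum_{q\mid d}m_q\tr M(d/q),\qquad T_{d,p}=B_d/m_pB_d,
\]
\[
R_d^e=\begin{cases}
(B_d/mB_d)\,x^e&\text{if }e>0,\\
B_d&\text{if }e=0,\\
\bigoplus_{p\mid d}T_{d/p,p}\,y_p^{-e}&\text{if }e<0.
\end{cases}
\]
Then $R_d=\bigoplus_eR_d^e$ is a commutative $B_d[x]$-algebra. For $b\in M(d)$,
$b',b''\in M(d/p)$ and $e,f\ge1$, its products are
\begin{equation}\label{products}
\begin{gathered}
b\cdot b'y_p^e=\res(b)b'\,y_p^e,\qquad b'y_p^e\cdot b''y_p^f=b'b''y_p^{e+f},\\
x\cdot b'y_p=\tr b',\qquad x\cdot b'y_p^{e+1}=p\,b'y_p^e,
\end{gathered}
\end{equation}
and terms in $y_p$ and $y_q$ multiply to zero for $p\ne q$. Define
$\varphi\colon R_d\to T_{d,p}$ and $\psi\colon R_{dp}\to T_{d,p}$ by
\begin{equation}\label{phipsi}
\varphi(bx^e)=b,\quad \varphi(b'y_p^e)=p^{e-1}\tr b',\qquad
\psi(bx^e)=p^e\res b,\quad \psi(b'y_p^e)=b',
\end{equation}
both maps being zero on the terms in $y_q$ for $q\neq p$. For $d\nmid l$ put
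$R_d=T_{d,p}=0$. As $l$ varies, these groups form Mackey functors $\uR_d^e$ and
$\uT_{d,p}$ with trivial conjugations. For $d\mid l'\mid l$, the restriction is
the identity on representatives, and the transfer is multiplication by $l/l'$.

\begin{thm}\label{main}
Let $n$ be arbitrary and $\uM$ admissible. For even $\alpha$, there is an exact
sequence of Mackey functors
\[
0\to\uH^\alpha_G(S^0;\uM)\to\bigoplus_{d\mid n}\uR_d^{e_d}
\xrightarrow{\ \partial\ }\bigoplus_{dp\mid n}\uT_{d,p}
\to\uH^{\alpha+1}_G(S^0;\uM)\to0,
\]
where $\partial(z)_{d,p}=\varphi(z_d)-c_{d,p}(\alpha)\psi(z_{dp})$. At every
level, the products of classes $(z_d)$ in the kernels and $[t_{d,p}]$ in the
cokernels are
\[
(z_d)(z'_d)=(z_dz'_d),\qquad (z_d)[t_{d,p}]=[\varphi(z_d)t_{d,p}],\qquad
[t_{d,p}][t'_{d,p}]=0.
\]
\end{thm}

The even part is therefore cut out by one congruence for each edge of the
divisor lattice of $n$. For odd $n$ the theorem covers all of $RO(G)$. For even
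$n$, the gradings with $\epsilon=1$ are computed by a quotient of the same
complex (Theorem \ref{sign}).

\topic{The groups $\tH^\beta_{C_n}(S^0;\uA)$}\label{formula}
For $\uA$ coefficients we evaluate these kernels and cokernels. Let $f$ and
$h\geq0$ be integer-valued functions on a finite interval $J\subset\Z$. Write
$f[i,k]$ for the maximum of $f$ on the closed interval with ends $i$ and $k$.
Write $k\prec i$ if $(f(k),k)<(f(i),i)$ lexicographically. Put $h^i(k)=0$ if
$k\prec i$, and $h^i(k)=h(k)$ otherwise. Define
\[
Q_p(f,h)=\bigoplus_{i\in J}\Z/p^{\ell(i)},\qquad
\ell(i)=\min_{k\in J}\max\{f[i,k],\,f(k)+h^i(k)\}-f(i).
\]

Let $\beta=\alpha+\epsilon\sigma+\delta$. Let $p^N$ be the $p$-part of $n$, and
let $s\mid n/p^N$. We call the divisors $d_i=sp^i$, $0\le i\le N$, a
\emph{$p$-line}. Along it put
\[
D(i)=|\beta^{C_{d_i}}|,\qquad e(i)=e_{d_i},\qquad
h(i)=\begin{cases}v_p(2)&\text{if $\epsilon=1$ and $d_i\mid n/2$},\\
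N-i&\text{otherwise},\end{cases}
\]
where $v_p$ is the $p$-adic valuation. Let $0\le j<N$. If $j>0$ and $D(j)>0$, put
$j^*=j$. Otherwise let $j^*$ be the largest $k\in[j,N]$ such that $D(i)>0$ for
all $j<i\le k$. On the interval $[j,N]$ define
\[
f_j(i)=e(j+1)+\dots+e(i)+\max(0,i-j^*).
\]
Let $h_j=h$ on $[j,N]$, except that $h_j(j)=0$ in the two cases
$(\delta=0,\ D(j)\le0)$ and $(\delta=1,\ D(j)>0)$.

\begin{thm}\label{groups}
For every $n$ and every $\beta\in RO(C_n)$,
\[
\tH^\beta_{C_n}(S^0;\uA)\cong
\begin{cases}
\Z^{\#\{d\mid n\,:\,|\beta^{C_d}|=0\}}\oplus
\bigoplus_{p,s,j}Q_p(-f_j-h,\,h_j)&\text{if }\delta=0,\\[3pt]
\bigoplus_{p,s,j}Q_p(f_j,h_j)&\text{if }\delta=1.
\end{cases}
\]
The sums run over the primes $p\mid n$, the $p$-lines, and $0\le j<N$.
\end{thm}

The groups found in \cite[\S6]{BG20} are the case where $n$ is odd and every $N$
equals $1$. There only the signs of the fixed point dimensions matter. In general
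their sizes matter too (Example \ref{psquare}).

\topic{Independence theorems}
Call an even grading \emph{separated} if, along each $p$-line, there is a
negative value of $e(i)$ between any two zeros. For square-free $n$ this is the
same as mostly non-zero. Part (2) below extends the independence theorem of
\cite{BG20} to all $n$, and part (3) settles the gradings which that theorem
excludes.

\begin{thm}\label{indep}
Let $\alpha,\alpha'$ be even gradings with the same fixed point dimensions.
\begin{enumerate}
\item[(1)] $\uH^{\alpha+1}_G(S^0;\uA)\cong\uH^{\alpha'+1}_G(S^0;\uA)$.
\item[(2)] If $\alpha$ is separated, then
$\uH^{\alpha}_G(S^0;\uA)\cong\uH^{\alpha'}_G(S^0;\uA)$.
\item[(3)] If $n$ is square-free, then
$\uH^{\alpha}_G(S^0;\uA)\cong\uH^{\alpha'}_G(S^0;\uA)$ if and only if there are
signs $\eta_d=\pm1$ such that
$c_{d,p}(\alpha')\equiv\eta_d\eta_{dp}\,c_{d,p}(\alpha)\pmod p$ whenever
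$e_d=e_{dp}=0$.
\end{enumerate}
\end{thm}

In (2), ``separated'' cannot be replaced by ``mostly non-zero''
(Example \ref{fails}).

\topic{Groups with cyclic Sylow subgroups}
Let $\Gamma$ be a finite group. A subgroup $S$ is \emph{$p$-perfect} if it has no
non-trivial quotient of $p$-power order. For such $S$ put $W=N_\Gamma(S)/S$, and
let $P$ be a Sylow $p$-subgroup of $W$. If $P$ is cyclic, let
$\omega\colon N_W(P)\to(\Z/p)^\times$ describe the conjugation action on its
subgroup of order $p$, with $\omega=1$ if $P$ is trivial.

\begin{thm}\label{sylow}
If the Sylow $p$-subgroups of $\Gamma$ are cyclic, then for every
$\beta\in RO(\Gamma)$,
\[
\tH^\beta_\Gamma(S^0;\uA)_{(p)}\cong\bigoplus_{(S)}\tH^{\beta^S}_P(S^0;\uA)_{(p)}.
\]
The sum is over the conjugacy classes of $p$-perfect subgroups $S$ for which
\[
\det(g\mid\beta^S)\,\omega(g)^{\lfloor|\beta^S|/2\rfloor}\equiv1\pmod p
\qquad\text{for all }g\in N_W(P).
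\]
\end{thm}

With Theorem \ref{groups}, this gives the groups in all gradings whenever all
Sylow subgroups are cyclic. In particular it covers every group of square-free
order, Abelian or not. The dihedral groups of order $2p$ were treated by Kriz
and Lu \cite{KL}, and related Sylow reductions appear in \cite{Liu,Zha}.

\topic{Methods}
We recover $H\uM$ from localizations in which, for each character, either the
Euler class or the orientation class is inverted. For $n$ a prime power, the
resulting zigzag of Tate squares \cite{GM95} is the ``Tate compression'' diagram
which Zhang \cite{Zha} uses for $H\uZ$, where it also produces a square-zero
ideal. Related gluings occur in \cite{AMGR}, and the same choice between two
classes defines the open cover of Balmer and Gallauer \cite{BaGa}. The classes and
relations of Section \ref{sec:classes} are versions of those in
\cite{HHR17,SY25,BD}. The units $c_{d,p}$ correspond to the invertible modules of
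\cite{tDP78,BD}.

The new steps are the computation of all the local rings for admissible
coefficients, their assembly over the divisor lattice, and a change of basis in
the Burnside rings, depending on the grading, which splits the complex into
zigzags of cyclic groups. We do not discuss norms.

\topic{Organization of the paper}
Section \ref{sec:classes} constructs the cohomology classes that we use, and
Section \ref{sec:local} computes the localizations. Section \ref{sec:green}
proves Theorem \ref{main} and treats the sign representation. Section
\ref{sec:add} proves Theorems \ref{groups} and \ref{indep}, and Section
\ref{sec:sylow} proves Theorem \ref{sylow}.

\begin{notation}
Throughout, $G=C_n$ has generator $\rho$, $\uM$ is admissible, and $\HH=H\uM$.
For a $G$-spectrum $E$ we write $E^\beta(l)=\pi_0^{C_l}(S^\beta\wedge E)$, so that
$\HH^\beta(l)=\uH^\beta_G(S^0;\uM)(G/C_l)$. Products are formed using the basis
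of irreducible representations, as in \cite{Dug14}. Classes in even gradings are
central, because the twist of $S^V\wedge S^V$ is equivariantly homotopic to the
identity for complex $V$.
\end{notation}

\section{Homology of representation spheres}\label{sec:classes}

In this section we collect what is needed about Euler and orientation classes.
Complex representations carry their complex orientations.

\begin{lemma}\label{cells}
Let $L\le G$, and let $\lambda_1,\dots,\lambda_k$ be complex characters of $L$
with kernels $K_1\supseteq\dots\supseteq K_k$. Put $K_0=L$ and
$V_j=\lambda_1\oplus\dots\oplus\lambda_j$. Restriction to $K_j$ is an isomorphism
$\tH^L_{2j}(S^{V_j};\uM)\cong\uM(G/K_j)$. For $0\le j<k$, the inclusion
$S^{V_j}\subset S^{V_k}$ induces
\[
\tH^L_{2j}(S^{V_k};\uM)\cong\uM(G/K_j)\big/[L:K_j]\tr\uM(G/K_{j+1}).
\]
The homology in odd degrees is zero.
\end{lemma}

\begin{proof}
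Divide the plane $\lambda_j$ into $[L:K_j]$ rays and as many sectors. Their
products with $V_{j-1}$ build $S^{V_j}$ from $S^{V_{j-1}}$, with one cell of type
$L/K_j$ in each of the dimensions $2j-1$ and $2j$. The boundary of the $2j$-cell
is the difference of two translates of the $(2j-1)$-cell. It induces zero, as
conjugations are trivial. The boundary of the $(2j+1)$-cell is the fundamental
cycle of $S^{V_j}$, which is the sum of the $[L:K_j]$ translates of the
$2j$-cell. It induces $\pm[L:K_j]\tr$. This map is injective, since $\res\circ\tr$
is multiplication by the index and $\uM$ is torsion-free. Finally, the $2j$-chain
$b\in\uM(G/K_j)$ restricts on $K_j$ to $b$ times the fundamental cycle.
\end{proof}

\topic{Euler and orientation classes}
Let $a_r\in\HH^{\xi^r}(n)$ be the class of $S^0\subset S^{\xi^r}$. For
$b\in M(\gcd(r,n))$, let $u_r[b]\in\HH^{\xi^r-2}(n)$ be the unique class which
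restricts to $b$ on $\ker\xi^r$. Put $u_r=u_r[1]$. In particular $a_n=0$ and
$u_n=1$.

\begin{lemma}\label{relations}
Let $d\mid n$ and $b,b_1\in M(d)$. For $p\mid d$, $b'\in M(d/p)$ and $d\mid r$,
\begin{enumerate}
\item[(1)] $u_d[b]u_d[b_1]=u_du_d[bb_1]$ and
$u_d[b]u_{d/p}[b']=u_du_{d/p}[\res(b)b']$;
\item[(2)] $a_du_{d/p}[b']=a_{d/p}u_d[\tr b']$;
\item[(3)] $u_d^2a_r=(r/d)\,u_du_ra_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identities (1) lie in the top homology of a sphere as in Lemma \ref{cells},
and they hold after restriction to the smallest kernel.

For (2), let $\theta\colon S^{\xi^{d/p}}\to S^{\xi^d}$ be the map $z\mapsto z^p$.
Then $\theta a_{d/p}=a_d$. On $2$-cells $\theta$ is the projection
$G/C_{d/p}\to G/C_d$, so $\theta u_{d/p}[b']=u_d[\tr b']$. Multiply this by
$a_{d/p}$.

For (3), let $\theta\colon S^{\xi^d}\to S^{\xi^r}$ be $z\mapsto z^{r/d}$. Then
$\theta a_d=a_r$. The classes $\theta u_d^2$ and $(r/d)u_du_r$ lie in the top
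homology of $S^{\xi^r\oplus\xi^d}$ and agree on $C_d$, so they are equal.
Multiply them by $a_d$.
\end{proof}

\topic{Inverting classes}
The spectrum $\HH$ is a commutative algebra in the $\infty$-category of
$G$-spectra. Its localizations at classes of even grading are telescopes. They
are idempotent $\HH$-algebras, so all diagrams of localization maps commute
canonically. As $S(\xi^r)$ has cells of type $G/\ker\xi^r$, we have:
\begin{equation}\label{alocal}
\text{$a_r$ acts invertibly on any spectrum whose restriction to $\ker\xi^r$ is
zero.}
\end{equation}

\begin{lemma}\label{square}
Let $d\mid n$.
\begin{enumerate}
\item[(1)] $\HH[u_d^{-1}]\simeq F(S(\infty\xi^d)_+,\HH)$, and $u_r$ is
invertible in this ring whenever $d\mid r$.
\item[(2)] Every $\HH$-module $X$ is the homotopy pullback of
$X[u_d^{-1}]\to X[u_d^{-1},a_d^{-1}]\leftarrow X[a_d^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
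(1) If $d\mid r$, then $u_r$ restricts to a unit on $C_d$, so it acts invertibly
on the function spectrum. The cofibre $Y$ of $\HH\to F(S(\infty\xi^d)_+,\HH)$ has
homotopy Mackey functors bounded above, and is zero on $C_d$. By \eqref{alocal},
$S^{k\xi^d-2k}\wedge Y\simeq\Sigma^{-2k}Y$. Each homotopy group of these spectra
vanishes for large $k$, so their colimit $Y[u_d^{-1}]$ is zero.

(2) The fibre of $X\to X[u_d^{-1}]$ is zero on $C_d$. By \eqref{alocal} it is
unchanged when $a_d$ is inverted.
\end{proof}

\section{Localizations of equivariant Eilenberg-MacLane spectra}\label{sec:local}

For $d\mid n$, put $w_{d,r}=u_r$ if $d\mid r$, and $w_{d,r}=a_r$ otherwise. Define
\[
\HH_d=\HH[w_{d,r}^{-1}\text{ for all }r],\qquad
\HH_{d,p}=\HH_d\wedge_{\HH}\HH_{dp}\quad(dp\mid n).
\]
The class $w_d^\alpha=\prod_rw_{d,r}^{n_r}$ is a unit of $\HH_d$ in grading
$\alpha-2e_d$. In this section we compute the integer-graded homotopy of these
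rings, and show that they determine $\HH$.

\topic{Reduction to a $p$-line}
Fix any prime $p$ and a $p$-line $d_i=sp^i$, $0\le i\le N$. We allow $N=0$. Let
$\iota_s\in A(G)_{(p)}$ be the idempotent whose mark at $C_d$ is $1$ for $d$ on
the line, and $0$ otherwise \cite{Dre69}. The $\iota_s$ are orthogonal with sum
$1$. Put
\[
\uM'=\iota_s\uM_{(p)},\qquad E=H\uM'=\iota_s\HH_{(p)},\qquad M_i=M'(d_i),\qquad
M_{-1}=0.
\]
The Green functor $\uM'$ is again admissible. By comparing marks, one sees that
$\iota_s$ restricts to zero on $C_l$ if $s\nmid l$, and that
$\tr_{C_{sl_p}}^{C_l}\iota_s=(l/sl_p)\iota_s$ if $s\mid l$. Hence
\begin{equation}\label{onto}
M'(l)=0\ \text{ if }s\nmid l,\qquad
\tr\colon M'(sl_p)\to M'(l)\ \text{ is onto if }s\mid l.
\end{equation}
Similarly, $\iota_s$ restricts on $C_{d_i}$ to
$\prod_{q\mid s}(1-q^{-1}[C_{d_i}/C_{d_i/q}])$. So $M_i$ is the quotient of
$M(d_i)_{(p)}$ by the transfers from $C_{d_i/q}$ for $q\mid s$. At a level
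$l=md_i$ this gives
\begin{equation}\label{Blocal}
(B_{d_i})_{(p)}=M_i/m\tr M_{i-1},\qquad T_{d_i,p}=M_i/mM_i.
\end{equation}

\begin{lemma}\label{line}
The spectrum $\iota_s(\HH_d)_{(p)}$ is zero unless $d$ lies on the line. Moreover
\[
\iota_s(\HH_{d_i})_{(p)}=E_i:=E[u_{d_i}^{-1},a_{d_{i-1}}^{-1}],\qquad
\iota_s(\HH_{d_i,p})_{(p)}=E_{i,i+1}:=E[u_{d_i}^{-1},a_{d_i}^{-1}],
\]
where $a_{d_{-1}}$ is omitted. For $q\neq p$, $(\HH_{d,q})_{(p)}=0$.
\end{lemma}

\begin{proof}
By \eqref{onto} and Lemma \ref{cells}, in $E$ we have $u_r[b]=0$ for $s\nmid r$,
and $a_{d_N}=0$. If $d$ is not on the line, then $s\nmid d$ or $d\nmid d_N$.
Accordingly $\HH_d$ inverts $u_d$ or $a_{d_N}$, which is zero in $E$. This proves
the first statement. The last follows, as $d$ and $dq$ do not lie on a common
$p$-line.

By Lemma \ref{square}(1), inverting $u_{d_i}$ inverts all $u_r$ with $d_i\mid r$.
It remains to show that inverting $a_{d_{i-1}}$ in $E$ inverts all $a_r$ with
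$d_i\nmid r$. Let $C_l=\ker\xi^r$. If $s\nmid l$, then $E$ is zero on $C_l$, and
\eqref{alocal} applies. Otherwise $l_p\le p^{i-1}$, and the kernel of
$\xi^{d_{i-1}}$ on $C_l$ is $C_{sl_p}$. By \eqref{onto} and Lemma \ref{cells},
$a_{d_{i-1}}$ restricts to zero on $C_l$. Then $E[a_{d_{i-1}}^{-1}]$ is zero on
$C_l$, and \eqref{alocal} applies again.
\end{proof}

\topic{The local rings}
In the homotopy of $\HH_d$, define
\[
x=x_d=\frac{a_d}{u_d},\qquad b=\frac{u_d[b]}{u_d},\qquad
b'y_p^e=\frac{u_{d/p}[b']\,u_{d/p}^{e-1}}{a_{d/p}^e},
\]
for $b\in M(d)$, $p\mid d$, $b'\in M(d/p)$ and $e\ge1$. We use the same names for
their restrictions.

\begin{prop}\label{local}
The integer-graded homotopy of $\HH_d$ and $\HH_{d,p}$ vanishes in odd degrees.
The classes above give isomorphisms of graded Green functors
\[
\HH_d^{2e}\cong\uR_d^e,\qquad \HH_{d,p}^{2e}\cong\uT_{d,p}\,x_d^e\qquad(e\in\Z).
\]
In degree $2e$, the maps from $\HH_d$ and $\HH_{dp}$ to $\HH_{d,p}$ are
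$z\mapsto\varphi(z)x_d^e$ and $z\mapsto\psi(z)x_d^e$. In $\HH_{d,p}$ we have
\[
w_{dp}^\alpha=c_{d,p}(\alpha)\,x_d^{e_d-e_{dp}}\,w_d^\alpha .
\]
\end{prop}

\begin{proof}
If $d\nmid l$, then $\HH_d$ inverts $a_l$, which is zero on $C_l$. So everything
vanishes at level $l$. Now let $l=md$. The additive statement may be checked after
localizing at each prime $p$. Write $d=d_i$ on its $p$-line. By Lemma \ref{line},
\[
\HH_d^t(l)_{(p)}=\operatorname*{colim}_k\
\tH^{C_l}_{2k-t}\big(S^{k\xi^{d}\oplus k\xi^{d/p}};\uM'\big),
\]
along multiplication by $u_da_{d/p}$. Here $\xi^{d/p}$ and $a_{d/p}$ are omitted
if $i=0$. By Lemma \ref{cells} these groups vanish for odd $t$. For $t=2e$ and
$k>|e|$, they are
\begin{equation}\label{Rlocal}
M_i/mM_i\ \ (e>0),\qquad M_i/m\tr M_{i-1}\ \ (e=0),\qquad
M_{i-1}/pmM_{i-1}\ \ (e<0).
\end{equation}
The inclusions of spheres in Lemma \ref{cells} are multiplications by Euler
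classes. So the element $b$ of \eqref{Rlocal} is the class $bx^e(u_da_{d/p})^k$
if $e\geq0$, and $by_p^{-e}(u_da_{d/p})^k$ if $e<0$. The maps in the colimit are
therefore identities. For $q\ne p$ the classes $u_{d/q}[b']$ vanish in $E$, and
$(T_{d/q,q})_{(p)}=0$. Comparing with \eqref{Blocal} gives
$\HH_d^{2e}(l)\cong R_d^e$.

The products \eqref{products} follow from Lemma \ref{relations}(1),(2) and
$\res\tr b'=pb'$. Terms in $y_p$ and $y_q$ have coprime orders, so they multiply
to zero. All classes are restricted from $G$. This determines the restrictions
and shows that conjugations are trivial. At level $l$, an element $b\in M(l)$
satisfies $bu_d=u_d[\res b]$. For $d\mid l'\mid l$, it follows that
$\tr_{C_{l'}}^{C_l}(1)$ acts as $l/l'$. Frobenius reciprocity now gives the
transfers.

By Lemma \ref{line}, $\HH_{d,p}$ is $p$-local and equals
$(\HH_d)_{(p)}[x_d^{-1}]$. Its homotopy is thus $\uT_{d,p}[x_d^{\pm1}]$, and the
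formula for $\varphi$ follows from \eqref{products}. In this ring, Lemma
\ref{relations}(3) gives $a_r/u_r=(r/d)x_d$ for $d\mid r$. In particular
$x_{dp}=px_d$. By Lemma \ref{relations}(1), $b\in M(dp)$ maps to $\res b$. The
class $b'y_p^e$ of $\HH_{dp}$ maps to $b'x_d^{-e}$ by definition. This proves the
formula for $\psi$. Finally, $w_{dp,r}/w_{d,r}$ equals $(r/d)x_d$ if $d\mid r$ and
$dp\nmid r$, and equals $1$ otherwise. Taking the product over $r$ gives the last
formula.
\end{proof}

For $\uM=\uA$ and $d=l=n$, the proposition recovers the geometric fixed points
computed in \cite[Theorem A]{BD}.

\begin{prop}\label{fibre}
There is a fibre sequence of $\HH$-modules
\[
\HH\longrightarrow\prod_{d\mid n}\HH_d\longrightarrow\prod_{dp\mid n}\HH_{d,p},
\]
where the second map is the difference of the localization maps from $\HH_d$ and
from $\HH_{dp}$.
\end{prop}

\begin{proof}
The localization maps give a map from $\HH$ to the fibre. It suffices to show that
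it is an equivalence after localizing at each $p$ and applying each $\iota_s$. By
Lemma \ref{line}, the fibre then becomes the case $i=N$ of
\[
Y_i=\operatorname{holim}\big(E_0\to E_{0,1}\leftarrow E_1\to\cdots\to
E_{i-1,i}\leftarrow E_i\big).
\]
We claim that $E[u_{d_i}^{-1}]\to Y_i$ is an equivalence. This is clear for $i=0$.
For $i>0$, apply Lemma \ref{square}(2) to $X=E[u_{d_i}^{-1}]$ and $d=d_{i-1}$.
Using Lemma \ref{square}(1), it expresses $X$ as the pullback of
$E[u_{d_{i-1}}^{-1}]\to E_{i-1,i}\leftarrow E_i$. The claim follows by induction.
Since $a_{d_N}=0$ in $E$, Lemma \ref{square}(2) also gives
$E\simeq E[u_{d_N}^{-1}]$.
\end{proof}

\section{The Mackey functors and the ring structure}\label{sec:green}

\topic{Orientable gradings}
We now take homotopy groups in Proposition \ref{fibre}.

\begin{proof}[Proof of Theorem \ref{main}]
Identify $\HH_d^\alpha$ with $\uR_d^{e_d}$ using the unit $w_d^\alpha$, and
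$\HH_{d,p}^\alpha$ with $\uT_{d,p}$ using the unit $x_d^{e_d}w_d^\alpha$. By
Proposition \ref{local}, both spectra have zero homotopy in gradings
$\alpha\pm1$, and the difference map in grading $\alpha$ is $\partial$. The long
exact sequence of Proposition \ref{fibre} therefore breaks into the stated
sequences.

The chosen units are multiplicative in $\alpha$, and $\HH\to\prod\HH_d$ is a ring
map. This gives the first product formula. The boundary map is a map of
$\HH$-modules, so a class $z$ multiplies $[t]$ through its image in the homotopy
of $\prod\HH_{d,p}$. This gives the second formula. It also gives the third,
because the image of $z$ is zero when $z$ has grading $\alpha+1$.
\end{proof}

\topic{The sign representation}
Write $\CC_l(\alpha)$ for the two-term complex $\partial$ of Theorem \ref{main} at
level $l$, placed in degrees $0$ and $1$. Let $n$ be even, and let $a_\sigma$ be
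the class of $S^0\subset S^\sigma$. By Lemma \ref{relations}(3), the class
$a_\sigma^2=a_{n/2}$ has components
\begin{equation}\label{asq}
(a_\sigma^2)_d=\tfrac{n}{2d}\,x\ \text{ if }d\mid n/2,\qquad
(a_\sigma^2)_d=1\ \text{ otherwise.}
\end{equation}
If $l\mid n/2$, then $\sigma$ is trivial on $C_l$. At these levels,
$\HH^{\alpha+\sigma+\delta}(l)=\HH^{\alpha+1+\delta}(l)$ and its structure is given
by Theorem \ref{main}, except that $\rho$ now acts by $-1$. The following theorem
supplies the rest.

\begin{thm}\label{sign}
Let $l\mid n$ and $l\nmid n/2$. The transfer $\CC_{l/2}(\alpha)\to\CC_l(\alpha)$
is injective. If $\bar\CC_l(\alpha)$ denotes its cokernel, then
\[
\HH^{\alpha+\sigma+\delta}(l)\cong H^\delta(\bar\CC_l(\alpha)),\qquad\delta=0,1,
\]
where the coset of $z$ stands for $a_\sigma z$. Moreover:
\begin{enumerate}
\item[(1)] Products at level $l$ are given by the rules of Theorem \ref{main}
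and \eqref{asq}. Structure maps among such levels are induced from
$\CC(\alpha)$.
\item[(2)] In grading $\alpha+\sigma$, the transfer from level $l/2$ to level $l$
is zero. The restriction is the connecting map of
\[
0\to\CC_{l/2}(\alpha)\xrightarrow{\tr}\CC_l(\alpha)\to\bar\CC_l(\alpha)\to0.
\]
\item[(3)] In grading $\alpha+\sigma+1$, the restriction from level $l$ to level
$l/2$ is zero. The transfer is the connecting map of
\[
0\to\bar\CC_l(\alpha)\xrightarrow{a_\sigma^2}\CC_l(\alpha+2\sigma)
\xrightarrow{\res}\CC_{l/2}(\alpha+2)\to0.
\]
\end{enumerate}
All other restrictions and transfers are composites of those described.
\end{thm}

\begin{proof}
The cofibre sequence ${G/C_{n/2}}_+\to S^0\to S^\sigma$ gives, for any
$G$-spectrum $X$, an exact sequence
\begin{equation}\label{les}
X^\beta(l/2)\xrightarrow{\tr}X^\beta(l)\xrightarrow{a_\sigma}X^{\beta+\sigma}(l)
\xrightarrow{\res}X^{\beta+1}(l/2)\xrightarrow{\tr}X^{\beta+1}(l).
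\end{equation}
Let $X$ be $\HH_d$ or $\HH_{d,p}$. In an even grading the transfer has zero source
if $d\nmid l/2$. Otherwise, by \eqref{Blocal} and \eqref{Rlocal}, each of its
localizations has the form $2\colon U/U'\to U/2U'$ with $U$ torsion-free. So it is
injective in all cases. Now \eqref{les} shows that $X^{\alpha+\sigma}(l)$ is the
cokernel of this transfer, and that $X^{\alpha+\sigma+1}(l)=0$. The first
assertions and (1) follow exactly as in the proof of Theorem \ref{main}.

The group $\HH^{\alpha+\sigma}(l)$ injects into $\prod\HH_d^{\alpha+\sigma}(l)$,
and $\HH_d^{\alpha+\sigma}(l/2)=0$. The group $\HH^{\alpha+\sigma+1}(l)$ is a
quotient of $\prod\HH_{d,p}^{\alpha+\sigma}(l)$, and
$\HH_{d,p}^{\alpha+\sigma}(l/2)=0$. By naturality, this gives the two vanishing
statements.

The sequences in (2) and (3) are \eqref{les} for the local spectra, with
$\beta=\alpha$ and $\beta=\alpha+\sigma$. Smash the cofibre sequence above with
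the sequence of Proposition \ref{fibre}. The resulting $3\times3$ diagram
identifies the two connecting maps, up to sign, with the corresponding maps in
\eqref{les} for $\HH$. The sign is immaterial. Indeed $\rho$ acts by $1$ at level
$l$ and by $-1$ at level $l/2$, so both maps are killed by $2$.
\end{proof}

\section{The groups and Mackey functors for $\uA$ coefficients}\label{sec:add}

In this section $\uM=\uA$. Along a $p$-line, $M_i$ is then the free
$\Z_{(p)}$-module on the orbits $\tau_{i,k}=[C_{d_i}/C_{d_k}]$, $0\le k\le i$.
Here $\tau_{i,i}=1$, and
\begin{equation}\label{burnside}
\tr\tau_{i-1,k}=\tau_{i,k},\qquad \res\tau_{i,k}=p\,\tau_{i-1,k}\quad(k<i),\qquad
\res1=1.
\end{equation}
In particular $M_i=\Z_{(p)}\cdot1\oplus\tr M_{i-1}$. Also, $B_d$ is the direct sum
of $\Z\cdot1$ and a finite group.

\topic{Zigzags of cyclic groups}
The following lemma is a form of the elder rule of persistent homology
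\cite{EH10}. We use the notation of \ref{formula}.

\begin{lemma}\label{elder}
The Abelian group with generators $v_i$ ($i\in J$) and relations
\[
p^{h(i)}v_i=0,\qquad
p^{f[i-1,i]-f(i-1)}v_{i-1}=p^{f[i-1,i]-f(i)}v_i\quad(i-1,i\in J)
\]
is isomorphic to $Q_p(f,h)$.
\end{lemma}

\begin{proof}
Replace $p$ by a variable $t$ of degree $1$, and give $v_i$ degree $f(i)$. The
presentation then defines a graded $\Z[t]$-module $Y$. Consider the maximal
subintervals of $\{i:f(i)\le\nu\}$. Say that one of them survives if it contains
no $k$ with $f(k)+h(k)\le\nu$. In degree $\nu$, $Y$ is free Abelian on the
surviving intervals. An index $i$ is the $\prec$-least element of a surviving
interval exactly when $f(i)\le\nu<f(i)+\ell(i)$.

For each $i$, choose $k$ attaining the minimum in the definition of $\ell(i)$. Put
$v_i'=v_i-t^{f(i)-f(k)}v_k$ if $k\prec i$, and $v_i'=v_i$ otherwise. Then
$t^{\ell(i)}v'_i=0$. The change of generators is triangular for $\prec$, so the
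$v'_i$ generate $Y$. We obtain a graded surjection
$\bigoplus_i\Z[t]/(t^{\ell(i)})\cdot v'_i\to Y$. In each degree both sides are
free Abelian of the same finite rank, so it is an isomorphism. Now set $t=p$.
\end{proof}

\topic{Computation of the groups}
We split the complex of Theorem \ref{main} into such zigzags.

\begin{proof}[Proof of Theorem \ref{groups}]
We need $H^\delta$ of $\CC_n(\alpha)$ if $\epsilon=0$, and of $\bar\CC_n(\alpha)$
if $\epsilon=1$. The degree $1$ term is finite. The degree $0$ term is finitely
generated, with one infinite cyclic summand for each $d$ such that
$|(\alpha+\epsilon\sigma)^{C_d}|=0$. This gives the rank.

To find the $p$-torsion, localize at $p$. The complex becomes a direct sum over
the $p$-lines, and we fix one of them. Multiplying the two terms indexed by $d_i$
by $\prod_{k<i}c_{d_k,p}(\alpha)$ replaces all the constants $c_{d_i,p}$ by $1$.
If $\epsilon=1$ and $p$ is odd, then the complex of the line is zero when
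$s\mid n/2$, and otherwise agrees with that for $\epsilon=0$. This matches the
definition of $h$. We may therefore assume that $\epsilon=0$ or $p=2$.

\emph{Step 1: the terms.} Put $V_i=M_i/p^{h(i)}M_i$, so that $V_N=0$, and put
$V_{-1}=0$. The complex is $\bigoplus_{i=0}^NU_i\to\bigoplus_iV_i$, where $U_i$
maps to $V_{i-1}$ by $-\psi$ and to $V_i$ by $\varphi$. By \eqref{Rlocal} and
\eqref{phipsi}, there are three cases:
\[
\begin{array}{l|c|c|c}
 &U_i&\psi&\varphi\\ \hline
e(i)<0&V_{i-1}&1&p^{-e(i)-1}\tr\\
e(i)\ge0,\ D(i)\ne\delta&V_i&p^{e(i)}\res&1\\
e(i)=0,\ D(i)=\delta&\Z_{(p)}\cdot1\oplus(\tr M_{i-1})/p^{h(i)}&\res&
\text{projection}
\end{array}
\]
When $\delta=0$ we want the torsion of the kernel, which is the kernel on the
torsion subgroup. So for $\delta=0$ we delete the summands $\Z_{(p)}\cdot1$ in the
last row. After this, for either value of $\delta$, the group $U_i$ is a quotient
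of $M_i$ if $D(i)>0$. If $D(i)\le0$, it is a quotient of $M_{i-1}$ or of
$\tr M_{i-1}$.

\emph{Step 2: a change of basis.} We construct bases $b_{i,0},\dots,b_{i,i}$ of
$M_i$, each containing $1$. Start with $b_{0,0}=1$, and let $i\ge1$.
\begin{itemize}
\item If $D(i)\le0$, put $b_{i,j}=\tr b_{i-1,j}$ for $j<i$, and $b_{i,i}=1$.
\item If $D(i)>0$, put $b_{i,j}=1$ for the index $j$ with $b_{i-1,j}=1$. Put
$b_{i,j}=\tr b_{i-1,j}$ for the other $j<i$, and $b_{i,i}=\tr(1)-p$.
\end{itemize}
These are bases because $M_i=\Z_{(p)}\cdot1\oplus\tr M_{i-1}$. In the second case
$\res b_{i,i}=0$. For $j<i\le j^*$, both $b_{i-1,j}$ and $b_{i,j}$ equal $1$. For
$i>j^*$, we have $b_{i,j}=\tr b_{i-1,j}$ and $\res b_{i,j}=p\,b_{i-1,j}$.

By Step 1, $\psi$ and $\varphi$ preserve the second index. So the complex is a
direct sum over $j$, and the summand $j=N$ contributes nothing. Fix $j<N$, put
$f=f_j$, and let $v_i\in V_i$ be the class of $b_{i,j}$, which has order
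$p^{h(i)}$. For $j<i\le N$, the $j$-th summand $U_{i,j}$ of $U_i$ is cyclic. Under
$(\psi,\varphi)$ its generator maps to
\[
\begin{cases}
(p^{e(i)}v_{i-1},\ v_i)&\text{if }i\le j^*,\\
(p^{e(i)+1}v_{i-1},\ v_i)&\text{if }i>j^*\text{ and }e(i)\ge0,\\
(v_{i-1},\ p^{-e(i)-1}v_i)&\text{if }e(i)<0.
\end{cases}
\]
In each case this is $(p^{f[i-1,i]-f(i-1)}v_{i-1},\,p^{f[i-1,i]-f(i)}v_i)$. The
group $U_{j,j}$ is zero if $D(j)\le0$. If $D(j)>0$, its generator maps to
$(0,v_j)$.

\emph{Step 3: the cokernel.} For $\delta=1$, Step 2 gives the presentation of
Lemma \ref{elder} for $(f_j,h_j)$. So the cokernel is $Q_p(f_j,h_j)$.

\emph{Step 4: the kernel.} Let $\delta=0$. For $i>j$, the group $U_{i,j}$ maps
isomorphically onto $\langle v_i\rangle$ if $e(i)\ge0$, and onto
$\langle v_{i-1}\rangle$ if $e(i)<0$. If $D(j)>0$, then $U_{j,j}$ maps
isomorphically onto $\langle v_j\rangle$. Record an element of the kernel by the
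common image $t_iv_i$ of its components in $U_{i,j}$ and $U_{i+1,j}$, with
$t_N=0$. The kernel becomes the group of
$(t_i)\in\prod_{i=j}^N\Z/p^{h(i)}$ such that $t_j=0$ if $D(j)\le0$, and, for $i>j$,
\[
t_{i-1}=p^{f(i)-f(i-1)}t_i\ \text{ if }e(i)\ge0,\qquad
t_i=p^{f(i-1)-f(i)}t_{i-1}\ \text{ if }e(i)<0.
\]
Put $g=f+h$. The Pontryagin dual of a homomorphism
$p^{f(i)-f(k)}\colon\Z/p^{h(i)}\to\Z/p^{h(k)}$ is
$p^{g(i)-g(k)}\colon\Z/p^{h(k)}\to\Z/p^{h(i)}$. So the dual of the kernel has the
presentation of Lemma \ref{elder} for $(-g,h_j)$. A finite Abelian group is
isomorphic to its dual, and the theorem follows.
\end{proof}

\begin{exam}\label{psquare}
Let $G=C_{p^2}$ and $\alpha=(k+1)(\xi^p-\xi)-2$ with $k\ge0$. Then
$(e(0),e(1),e(2))=(-1,k,-1)$. For $\beta=\alpha+1$ we have $f_0=(0,k,k)$,
$h_0=(2,1,0)$ and $h_1=0$. Hence
$\tH_G^{\alpha+1}(S^0;\uA)\cong\Z/p^{\min(k,2)}$. The signs of the fixed point
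dimensions of $\beta$ are the same for all $k$.
\end{exam}

\topic{Dependence on the grading}
For square-free $n$, Theorem \ref{main} takes a simple form, however many of the
dimensions vanish. Here $\uT_{d,p}$ is $\Z/p$ at the levels divisible by $dp$, and
zero elsewhere. Let $\uL^\alpha(G/C_l)$ be the group of tuples of integers
$(z_d)_{d\mid l}$ such that
\[
z_d=0\ \text{ if }e_d\neq0,\qquad
z_d\equiv c_{d,p}(\alpha)z_{dp}\pmod p\ \text{ if $dp\mid l$ and }
e_d\le0\le e_{dp}.
\]
Restrictions forget coordinates. Transfers extend by zero and multiply by the
index.

\begin{prop}\label{sqfree}
If $n$ is square-free and $\alpha$ is even, then
\[
\uH^\alpha_G(S^0;\uA)\cong\uL^\alpha\oplus\bigoplus_{e_d>0>e_{dp}}\uT_{d,p}.
\]
\end{prop}

\begin{proof}
Here $B_d=\Z$. If $e_d>0$ then $\uR_d^{e_d}=\bigoplus_p\uT_{d,p}$, and if $e_d<0$
then $\uR_d^{e_d}=\bigoplus_p\uT_{d/p,p}$. By \eqref{phipsi}, $\partial$ maps each
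of these summands isomorphically to the summand of the same name in its target,
and by zero to the others. So if $e_d>0$ or $e_{dp}<0$, the equation
$\partial(z)_{d,p}=0$ only determines one of these finite coordinates. If both
hold, one copy of $\uT_{d,p}$ is left over. The remaining equations define
$\uL^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
(1) The Mackey functor $\uH_G^{\alpha+1}(S^0;\uA)$ is finite, so it is the sum of
its localizations. The rescaling in the proof of Theorem \ref{groups} commutes
with restrictions and transfers, and removes the constants $c_{d,p}(\alpha)$ from
each localization.

(2) We refine this rescaling so that it is defined integrally. Along each $p$-line
choose units $\nu_0,\dots,\nu_N\in\Z_{(p)}^\times$, and put
$\mu_{i,k}=\nu_k\prod_{t<i}c_{d_t,p}(\alpha)$. We require that $\nu_k=\nu_{k-1}$
when $k>0$ and $e(k)\ge0$, and that $\mu_{k,k}=1$ when $e(k)=0$. These conditions
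can be met because $\alpha$ is separated.

In $(\uR_{d_i}^{e(i)})_{(p)}$ and in $\uT_{d_i,p}$, multiply the generator given by
the orbit with stabilizer $C_{d_k}$ by $\mu_{i,k}$. By \eqref{burnside}, the maps
$\varphi$ and $\psi$ preserve $k$, with one exception: if $e(k)\ge0$, then $\psi$
takes $\tau_{k,k}$ to a multiple of $\tau_{k-1,k-1}$. By the first condition, the
rescaling therefore turns $\partial$ into the map with all constants equal to
$1$. By the second, it fixes the generators of infinite order. The rescalings for
the various primes thus define automorphisms of the integral terms, which commute
with restrictions and transfers. The resulting complex depends only on the $e_d$.

(3) If such signs exist, then $(z_d)\mapsto(\eta_dz_d)$ is an isomorphism
$\uL^\alpha\to\uL^{\alpha'}$, and Proposition \ref{sqfree} applies.

Conversely, an isomorphism of the Mackey functors induces an $A(G)$-linear
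isomorphism $\uL^\alpha(G/G)\to\uL^{\alpha'}(G/G)$ of torsion-free quotients. The
ring $A(G)$ acts on the coordinate $z_d$ through its mark at $C_d$. These
characters are distinct, so the isomorphism is diagonal, with entries
$\eta_d\in\Q^\times$ for $e_d=0$. At a prime $p\mid n$, each lattice splits over
the pairs $(d,dp)$. It follows that its projection to each coordinate does not
depend on the units $c_{d,p}$, and so $\eta_d=\pm1$. If $e_d=e_{dp}=0$, the
corresponding summand is $\{z_d\equiv c_{d,p}z_{dp}\bmod p\}$. Comparing these
summands gives the stated congruence.
\end{proof}

\begin{exam}\label{fails}
Let $G=C_{p^2}$ with $p\ge5$, and let $\alpha_t=\xi^p-\xi^t$ for $t=1,2$. Both
gradings have $(e_1,e_p,e_{p^2})=(0,1,0)$, so they are mostly non-zero. In Theorem
\ref{main} the coordinate $z_p$ is determined by $z_{p^2}$, and we find
\[
\tH_G^{\alpha_t}(S^0;\uA)=\{(z_1,z_{p^2})\in\Z^2:\ tz_1\equiv pz_{p^2}\bmod p^2\}.
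\]
The two projections are $p\Z$ and $\Z$ for both values of $t$. As above, an
$A(G)$-linear isomorphism would be diagonal with entries $\pm1$. This would force
$2\equiv\pm1\pmod p$. Hence the two Mackey functors are not isomorphic.
\end{exam}

\section{Groups with cyclic Sylow subgroups}\label{sec:sylow}

We use the following form of the idempotent splitting (\cite{Ara82},
\cite[Chapter V]{LMS86}, \cite[XVII.6]{May96}). For a $p$-local $\Gamma$-spectrum
$X$, the group $\pi_0^\Gamma X$ is the direct sum, over the conjugacy classes of
$p$-perfect subgroups $S$, of the stable elements in $\pi_0^P\Phi^SX$. Here
$\Phi^SX$ is a $W$-spectrum, and $z$ is \emph{stable} if $z$ and $gz$ agree on
$P\cap gPg^{-1}$ for every $g\in W$.

\begin{proof}[Proof of Theorem \ref{sylow}]
Put $E=H\uA_{(p)}$, and apply the splitting to $X=S^\beta\wedge E$. Fix $S$, and put
$\gamma=\beta^S$.

\emph{Step 1: the coefficients.} Let $\tilde P\le N_\Gamma(S)$ be the preimage of
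$P$. Let $\iota\in A(\tilde P)_{(p)}$ be the idempotent of \cite{Dre69} belonging
to $S$. Its marks are $1$ exactly on the subgroups containing $S$. Thus $\iota E$
vanishes on all other subgroups of $\tilde P$, and
$\Phi^SE\simeq\Phi^S\iota E\simeq(\iota E)^S$ as $P$-spectra. The last spectrum
has homotopy only in degree $0$. Geometric fixed points preserve the unit and
connectivity, so $\underline\pi_0\Phi^SE=\uA_{(p)}$. Hence the truncation map of
$W$-spectra $\Phi^SE\to H\uA_{(p)}$ is a $P$-equivalence. The summand indexed by
$S$ therefore consists of the stable elements in $\tH_P^\gamma(S^0;\uA)_{(p)}$.

\emph{Step 2: the stable elements are the $N_W(P)$-invariants.} Let $z$ be
invariant, let $g\in W$, and put $K=P\cap gPg^{-1}$. As $P$ is cyclic, $g$
normalizes $K$. We must show that $g$ fixes $\res^P_Kz$. The centralizer $C$ of $K$
in $W$ contains $P$ and is normal in $N_W(K)$. The Frattini argument gives
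$N_W(K)=C\,N_W(P)$. An element of $C$ acts trivially on the restriction of $\uA$
to $K$. So it acts on $\tH_K^\gamma(S^0;\uA)$ through the self-equivalence of the
$K$-spectrum $S^\gamma$ which it defines. This gives a homomorphism
$C\to A(K)^\times$, with kernel $C_0$ say. Since $C/C_0$ is Abelian, $C_0P$ is
normal in $C$. A second Frattini argument gives $C\subset C_0N_W(P)$. So
$N_W(K)=C_0N_W(P)$, and both factors fix $\res^P_Kz$.

\emph{Step 3: the action of $g\in N_W(P)$.} The action factors through
$N_W(P)/P$, which has order prime to $p$. If $P$ is trivial, $g$ acts by
$\det(g\mid\gamma)$, as required. If $p=2$, then $g$ centralizes $P$, so it acts
through $A(P)^\times$, a group of exponent $2$. It therefore acts trivially, and
the congruence in the theorem is vacuous.

Now let $p$ be odd and $P=C_{p^N}\ne1$. Write $\gamma|_P=\alpha+\delta$. Let
$\FF_i$ be the family of subgroups of $C_{p^i}$, with $\FF_{-1}$ empty. By Lemma
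\ref{square}(1), the spectra of Lemma \ref{line} for $P$ are
\[
E_i=\tilde E\FF_{i-1}\wedge F(E\FF_{i+},E),\qquad
E_{i,i+1}=\tilde E\FF_i\wedge F(E\FF_{i+},E).
\]
These formulas define a diagram of ring $N_W(P)$-spectra under $E$. So $g$ acts on
the $p$-localized sequence of Theorem \ref{main}.

We have $\pi^P_{-*}F(E\FF_{i+},E)=H^*(P/C_{p^i};A(C_{p^i})_{(p)})$, and $g$ acts
trivially on $A(C_{p^i})$. Hence $g$ fixes $(B_{p^i})_{(p)}$. It multiplies $x$ by
a root of unity $\zeta\in\Z_p$, independent of $i$, which lifts
$\omega(g)^{\pm1}$. It thus acts on the $p$-localization of $R_{p^i}^e$ by
$\zeta^e$. For $e<0$ this holds because $\psi$ is injective there.

Next, $g$ multiplies the free generator $w_{p^i}^\alpha$ by a unit $\eta_i$ of
order prime to $p$ in the local ring $(B_{p^i})_{(p)}$. Modulo torsion this ring
is $\Z_{(p)}$, where $\eta_i$ becomes $\pm1$. A unit of order prime to $p$ in this
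local ring is determined by its residue, so $\eta_i=\pm1$. Restriction to the
trivial group shows that $\eta_0=\det(g\mid\gamma)$.

So $g$ acts on the $i$-th summand of the source of $\partial$ by the root of unity
$\chi_i=\eta_i\zeta^{e(i)}$. For $i<N$ it acts on the summand $T_{p^i,p}\neq0$ of
the target both by $\chi_i$ and by $\chi_{i+1}$. Hence all the $\chi_i$ are equal,
and $g$ acts on $\tH_P^\gamma(S^0;\uA)_{(p)}$ by the scalar
\[
\chi_0=\det(g\mid\gamma)\,\zeta^{\lfloor|\gamma|/2\rfloor}.
\]
As the determinant is $\pm1$, we have $\chi_0=1$ exactly when the congruence of the
theorem holds for $g$. Otherwise $\chi_0-1$ is a $p$-adic unit, and there are no
non-zero invariants.
\end{proof}

\begin{thebibliography}{AMGR}

\bibitem[Ara82]{Ara82} S. Araki, \emph{Equivariant stable homotopy theory and
idempotents of Burnside rings}, Publ. Res. Inst. Math. Sci. 18 (1982).

\bibitem[AMGR]{AMGR} D. Ayala, A. Mazel-Gee and N. Rozenblyum, \emph{Derived
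Mackey functors and $C_{p^n}$-equivariant cohomology}, preprint, 2021.

\bibitem[BaGa]{BaGa} P. Balmer and M. Gallauer, \emph{The geometry of permutation
modules}, arXiv:2307.04398.

\bibitem[BD]{BD} S. Basu and P. Dey, \emph{Equivariant cohomology for cyclic
groups}, arXiv:2403.00362.

\bibitem[BG19]{BG19} S. Basu and S. Ghosh, \emph{Computations in $C_{pq}$-Bredon
cohomology}, Math. Z. 293 (2019).

\bibitem[BG20]{BG20} S. Basu and S. Ghosh, \emph{Equivariant cohomology for cyclic
groups of square-free order}, arXiv:2006.09669.

\bibitem[tDP78]{tDP78} T. tom Dieck and T. Petrie, \emph{Geometric modules over
the Burnside ring}, Invent. Math. 47 (1978).

\bibitem[Dre69]{Dre69} A. Dress, \emph{A characterisation of solvable groups},
Math. Z. 110 (1969).

\bibitem[Dug14]{Dug14} D. Dugger, \emph{Coherence for invertible objects and
multigraded homotopy rings}, Algebr. Geom. Topol. 14 (2014).

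\bibitem[DH]{DH} D. Dugger and C. Hazel, \emph{The Bredon equivariant cohomology
of a point for cyclic groups}, arXiv:2602.18680.

\bibitem[EH10]{EH10} H. Edelsbrunner and J. Harer, \emph{Computational topology:
an introduction}, Amer. Math. Soc., 2010.

\bibitem[GM95]{GM95} J. P. C. Greenlees and J. P. May, \emph{Generalized Tate
cohomology}, Mem. Amer. Math. Soc. 113 (1995).

\bibitem[HHR17]{HHR17} M. A. Hill, M. J. Hopkins and D. C. Ravenel, \emph{The
slice spectral sequence for the $C_4$ analog of real $K$-theory}, Forum Math. 29
(2017).

\bibitem[KL]{KL} I. Kriz and Y. Lu, \emph{On the $RO(G)$-graded coefficients of
dihedral equivariant cohomology}, arXiv:2005.01225.

\bibitem[Lew88]{Lew88} L. G. Lewis, Jr., \emph{The $RO(G)$-graded equivariant
ordinary cohomology of complex projective spaces with linear $\Z/p$ actions},
Lecture Notes in Math. 1361, Springer, 1988.

\bibitem[LMS86]{LMS86} L. G. Lewis, Jr., J. P. May and M. Steinberger,
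\emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer,
1986.

\bibitem[Liu]{Liu} Y. Liu, \emph{Computing equivariant homotopy with a splitting
method}, preprint.

\bibitem[May96]{May96} J. P. May, \emph{Equivariant homotopy and cohomology
theory}, CBMS Regional Conf. Ser. in Math. 91, Amer. Math. Soc., 1996.

\bibitem[SY25]{SY25} I. Sikora and G. Yan, \emph{On the structure of the
$RO(G)$-graded homotopy of $H\underline M$ for cyclic $p$-groups}, Algebr. Geom.
Topol. 25 (2025), 2933--2980.

\bibitem[Zen]{Zen} M. Zeng, \emph{Equivariant Eilenberg-Mac Lane spectra in cyclic
$p$-groups}, arXiv:1710.01769.

\bibitem[Zha]{Zha} D. Zhang, \emph{Complete $RO$-graded Tambara functor of
$H\underline{\mathbb Z}$ for cyclic groups}, arXiv:2610.37885.

\end{thebibliography}
\end{document}
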